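\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sf,bf,medium]{titlesec}
\usepackage{hyperref}

\newcommand\bbR{\mathbb R}
\newcommand\cR{\mathcal R}
\newcommand\pa{\partial}
\newcommand\dH{\dot H^1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\sffamily\bfseries Rigid Particles Whose Hydrodynamic Radius Equals Their Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper studies the case of equality in Weinberger's bound for the mean
mobility of a rigid particle in Stokes flow. The bound says that the
hydrodynamic radius is at least the electrostatic capacity. The two numbers
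agree for ellipsoids, and in practice one is often used as a substitute for the
other. We prove that if the particle is the closure of a bounded, connected,
open set, then they agree only when its outer boundary is an ellipsoid. Neither
convexity nor boundary regularity is assumed. Connectedness, on the other hand,
is essential. For each $N\geq 2$ we construct rigid clusters of $N$ strictly
convex bodies that attain the bound, and that have the same resistance matrix
and the same capacity as a single ball. The first result rests on the Hodge
decomposition of vector fields built from the equilibrium potential, and the
second on a perturbation argument for layer potentials.
\end{abstract}

\tableofcontents

\section{Introduction}

A rigid particle $K\subset\bbR^3$ that translates slowly with velocity $a$
through a fluid of unit viscosity feels a drag $-\cR a$, where $\cR$ is a
positive definite matrix. A particle in Brownian motion samples all
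orientations, and its diffusion is described by an average of the mobility
$\cR^{-1}$. The \emph{hydrodynamic radius} $R_H$ is the radius of the ball with
the same average:
\begin{equation}\label{eq:RH}
  \frac{1}{6\pi R_H}=\frac13\tr\cR^{-1}.
\end{equation}
Finding $R_H$ requires three solutions of the exterior Stokes system. The
electrostatic capacity $C$, normalized to equal the radius for a ball, requires
only one solution of Laplace's equation, and can be estimated with random walks.
Hubbard and Douglas~\cite{HD} observed that $R_H\approx C$ for a wide variety of
shapes, and this approximation is in common use for macromolecules and
aggregates. Behind it lies a bound that goes back to Weinberger~\cite{We},
\begin{equation}\label{eq:W}
  R_H\geq C .
\end{equation}
Oberbeck's solution~\cite{Ob} shows that equality holds for every ellipsoid.

In this work we ask for which other particles the approximation is exact. We
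know of no published answer. We show that a connected body with $R_H=C$ is an
ellipsoid, apart from cavities, which affect neither side
(Theorem~\ref{thm:conn}). We then show that the corresponding statement for
clusters is false. Any finite collection of balls, placed far enough apart, can
be slightly deformed so that their union satisfies $R_H=C$
(Theorem~\ref{thm:cluster}).

The closest earlier results concern a uniformly charged solid. Dive~\cite{Di}
and Nikliborc~\cite{Ni} proved that a body whose Newtonian potential is
quadratic inside it is an ellipsoid. Kang and Milton~\cite{KM} and Liu~\cite{Li}
used this characterization in their work on Eshelby's conjectures, and Liu
constructed inclusions with several components that share the uniform field
property of ellipsoids. Our two theorems follow the same pattern, but the
condition is different. Equality in~\eqref{eq:W} prescribes the Hessian of the
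\emph{biharmonic} potential of the \emph{equilibrium measure}. That measure is
not known in advance, and the entries of the Hessian do not obey a maximum
principle.

Section~\ref{sec:prelim} fixes the notation and collects the facts that we need
from potential theory. Section~\ref{sec:stokes} recalls the resistance problem
and gives a criterion for equality. Connected bodies are treated in
Section~\ref{sec:conn}, and clusters in Section~\ref{sec:cluster}. A few
examples appear in Section~\ref{sec:ex}, and Section~\ref{sec:concl} lists the
questions that we leave open.

\begin{remark}
Trial functions that are adapted to a family of level surfaces are a classical
device of P\'olya and Szeg\H{o}~\cite{PS}. The recent preprint~\cite{Eq} proves
an inequality for equilibrium measures, using the level sets of the equilibrium
potential, and applies it to Eshelby's conjecture. That idea is the basis of
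Proposition~\ref{prop:ineq} below, for which we claim no priority. We prove it
in full, in the form needed here. The contributions of this paper are
Theorems~\ref{thm:conn} and~\ref{thm:cluster}.
\end{remark}

\section{Mathematical preliminaries}\label{sec:prelim}

Let $\dH$ be the completion of $C_c^\infty(\bbR^3)$ for the inner product
\[
  \langle u,v\rangle=\int_{\bbR^3}\nabla u\cdot\nabla v\,dx,
\]
with norm $\|\cdot\|$. We use the same notation for vector fields. Elements of
$\dH$ belong to $L^6$, and are identified with their quasi-continuous
representatives. ``Quasi-everywhere'' (q.e.) means outside a polar set. The
Hodge decomposition of a vector field $Z\in\dH$ into a gradient and a
divergence-free part is orthogonal, and
\begin{equation}\label{eq:hodge}
  \|Z\|^2=\int_{\bbR^3}(\dv Z)^2\,dx+\int_{\bbR^3}|\curl Z|^2\,dx .
\end{equation}
We write $\Gamma(z)=1/(4\pi|z|)$, and let $k$ be the matrix kernel
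\begin{equation}\label{eq:k}
  k(z)=\frac{1}{8\pi}D^2|z|
  =\frac{1}{8\pi}\left(\frac{I}{|z|}-\frac{z\otimes z}{|z|^3}\right),
  \qquad \tr k=\Gamma .
\end{equation}

\subsection{Equilibrium potentials}

Throughout, $K$ is a compact set with nonempty interior, and $D$ is the
unbounded component of $\bbR^3\setminus K$. The following facts can be found
in~\cite{La,AG}.

The equilibrium measure $\mu$ is the probability measure on $K$ of least energy.
It vanishes on polar sets. Its potential $w=\Gamma*\mu$ belongs to $\dH$, and
\begin{equation}\label{eq:t0}
  0<w\leq t_0,\qquad\text{where }t_0=\|w\|^2=\frac{1}{4\pi C}.
\end{equation}
We have $w=t_0$ q.e.\ on $K$, and everywhere in the interior of $K$. In $D$ the
function $w$ is harmonic and less than $t_0$, and it tends to $t_0$ at
quasi-every point of $\pa D$. A probability measure on $K$ whose potential is
finite and constant on $K$ is equal to $\mu$. For a bounded Borel function $g$
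we have $\Gamma*(g\mu)\in\dH$, and
\begin{equation}\label{eq:pair}
  \langle\Gamma*(g\mu),\zeta\rangle=\int\zeta g\,d\mu\qquad\text{for all }\zeta\in\dH .
\end{equation}
Finally, removing a relatively closed polar set from a connected open set leaves
it connected.

We translate $K$ so that $\int x\,d\mu=0$, and set
\begin{equation}\label{eq:defs}
  Q=\int x\otimes x\,d\mu,\qquad
  \varphi=\Gamma*(x\mu),\qquad
  \Psi=\frac{1}{8\pi}|x|*\mu .
\end{equation}
The matrix $Q$ is positive definite. Otherwise $\mu$ would be supported in a
plane, and $w$, being constant on an open set, would be constant on a
half-space. The biharmonic potential $\Psi$ is $C^1$, since $\mu$ has no atoms,
and
\begin{equation}\label{eq:gradPsi}
  \Delta\Psi=w,\qquad 2\nabla\Psi=xw-\varphi .
\end{equation}

For $0<t\leq t_0$ the set $\{w>t\}$ is open and bounded. Let
\begin{equation}\label{eq:Qt}
  V(t)=\bigl|\{w>t\}\bigr|,\qquad
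  s(t)=2\int_{\bbR^3}(w-t)_+\,dx=2\int_t^{t_0}V(\tau)\,d\tau,\qquad
  Q_t=Q+s(t)I .
\end{equation}
Note that $s(t)>0$ for $t<t_0$, and $s(t_0)=0$. The next lemma evaluates the
energy of a class of trial functions exactly. Its proof is in
Appendix~\ref{app}.

\begin{lemma}\label{lem:energy}
Let $f:[0,t_0]\to\bbR^3$ be Lipschitz, with $f(0)=0$ and
$\int_0^{t_0}f'\cdot Q_tf'\,dt<\infty$. Then $x\cdot f(w)\in\dH$, and
\[
  \|x\cdot f(w)\|^2=\int_0^{t_0}f'(t)\cdot Q_tf'(t)\,dt .
\]
\end{lemma}

\subsection{Layer potentials}\label{ss:layer}

Fix $0<\alpha<1$, and let $X^m=C^{m,\alpha}(S^2)$. For an embedding
$\Phi\in C^{2,\alpha}(S^2;\bbR^3)$ and $\sigma\in X^1$, define
\begin{equation}\label{eq:ST}
\begin{split}
  \mathcal S[\Phi,\sigma](\theta)&=\int_{S^2}\Gamma\bigl(\Phi(\theta)-\Phi(\theta')\bigr)\sigma(\theta')\,d\theta',\\
  T[\Phi,\sigma](\theta)&=\int_{S^2}k\bigl(\Phi(\theta)-\Phi(\theta')\bigr)\sigma(\theta')\,d\theta' .
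\end{split}
\end{equation}
Lanza de Cristoforis and Rossi~\cite{LR} proved that
$(\Phi,\sigma)\mapsto\mathcal S[\Phi,\sigma]\in X^2$ is real analytic on the
open set of such pairs. They integrate against the area element of $\Phi(S^2)$,
which differs from $d\theta'$ by a positive factor in $X^1$ that depends
analytically on $\Phi$. The entries of $T[\Phi,\sigma]$ are also real analytic
with values in $X^2$. This follows from~\eqref{eq:k}, because for any matrix $A$
\[
  \frac{d}{d\tau}\Big|_{\tau=0}\mathcal S[(I+\tau A)\Phi,\sigma]
  =-\int_{S^2}\frac{z\cdot Az}{4\pi|z|^3}\,\sigma(\theta')\,d\theta',
  \qquad z=\Phi(\theta)-\Phi(\theta').
\]

Let $\mathcal S_0=\mathcal S[\mathrm{id},\cdot\,]$ be the single layer operator
of the unit sphere. It is an isomorphism from $X^m$ to $X^{m+1}$, and it
multiplies spherical harmonics of degree $l$ by $1/(2l+1)$. If $Y$ is such a
harmonic and $r<\rho$, then the Legendre expansions of $|z|^{-1}$ and $|z|$ give
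\begin{align}
  \int_{S^2}\Gamma(r\theta-\rho\theta')Y(\theta')\,d\theta'
  &=\frac{r^l}{(2l+1)\rho^{l+1}}\,Y(\theta),\label{eq:exp1}\\
  \int_{S^2}\frac{|r\theta-\rho\theta'|}{8\pi}\,Y(\theta')\,d\theta'
  &=\frac{1}{2(2l+1)}\left[\frac{r^{l+2}}{(2l+3)\rho^{l+1}}
     -\frac{r^{l}}{(2l-1)\rho^{l-1}}\right]Y(\theta).\label{eq:exp2}
\end{align}
In particular, $T[\mathrm{id},1]=I/3$.

\section{The Stokes resistance problem}\label{sec:stokes}

For $a\in\bbR^3$, let $u_a$ be the vector field of least norm among those
$u\in\dH$ with
\[
  \dv u=0\ \text{ in }\bbR^3,\qquad u=a\ \text{ q.e.\ on }K .
\]
It depends linearly on $a$, and the resistance matrix is defined by
$a\cdot\cR a'=\langle u_a,u_{a'}\rangle$. If $\pa K$ is smooth, then $u_a$ is the
Stokes flow produced by translating $K$, and this is the usual definition. All
components of $K$ move with the same velocity.

For $e\in\bbR^3$, the flow produced by the force distribution $e\mu$ is
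\begin{equation}\label{eq:Ue}
  U_e=we-\nabla\pa_e\Psi .
\end{equation}
Its Fourier transform is $(I-\xi\otimes\xi/|\xi|^2)\,e\,\widehat w(\xi)$, so it is
the orthogonal projection of $we$ onto the divergence-free fields. Together
with~\eqref{eq:pair}, this shows that
\begin{equation}\label{eq:Uprop}
  \langle u,U_e\rangle=\int u\cdot e\,d\mu\quad\text{if }\dv u=0,
  \qquad\quad \sum_{j=1}^3\|U_{e_j}\|^2=2t_0 ,
\end{equation}
where $e_1,e_2,e_3$ is the standard basis. We can now prove Weinberger's bound
in a form that displays the case of equality.

\begin{proposition}\label{prop:crit}
We have $R_H\geq C$. Equality holds if and only if, for every $e$, the field
$U_e$ is constant q.e.\ on $K$. That constant is then $\cR^{-1}e$.
\end{proposition}

\begin{proof}
Let $a=\cR^{-1}e$. By~\eqref{eq:Uprop},
$\langle u_a,U_e\rangle=a\cdot e=\|u_a\|^2$, and so
$\|U_e-u_a\|^2=\|U_e\|^2-e\cdot\cR^{-1}e$. Summing over the basis gives
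\begin{equation}\label{eq:gap}
  \frac{1}{2\pi C}-\frac{1}{2\pi R_H}=2t_0-\tr\cR^{-1}
  =\sum_{j=1}^3\bigl\|U_{e_j}-u_{\cR^{-1}e_j}\bigr\|^2 .
\end{equation}
This proves the inequality, and shows that $U_e=\cR^{-1}e$ q.e.\ on $K$ if
equality holds.

Conversely, suppose that $U_e=b$ q.e.\ on $K$. The field $U_e-u_b$ is
divergence-free and vanishes q.e.\ on $K$. It is orthogonal to $U_e$
by~\eqref{eq:Uprop}, and to $u_b$ by minimality, so it is zero. Hence
$b\cdot\cR a'=\langle U_e,u_{a'}\rangle=e\cdot a'$ for all $a'$. Thus
$b=\cR^{-1}e$, and the right side of~\eqref{eq:gap} vanishes.
\end{proof}

\section{The Case of Equality with $K$ Connected}\label{sec:conn}

We say that $K$ is \emph{ellipsoidal} if $\bbR^3\setminus D$ is a solid
ellipsoid, that is, if $K$ becomes an ellipsoid when its cavities are filled.
The goal of this section is the following result.

\begin{theorem}\label{thm:conn}
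Let $K$ be the closure of a nonempty, bounded, connected, open set
$\Omega\subset\bbR^3$. Then $R_H=C$ if and only if $K$ is ellipsoidal.
\end{theorem}

The proof is organized around the number
\begin{equation}\label{eq:J}
  J=\int Q^{-1}x\cdot\varphi\,d\mu=\|Q^{-1/2}\varphi\|^2 ,
\end{equation}
where the second expression follows from~\eqref{eq:pair}. We first compare
$\varphi$ with an explicit trial field, and find that $J>t_0$ unless $K$ is
ellipsoidal. We then show that $R_H=C$ forces $J=t_0$. Connectedness is used
only in the second step.

\subsection{Construction of $Z_t$}

The matrices $Q_t^{-1}$ are bounded and continuous on $(0,t_0]$. For
$0<t\leq t_0$ define
\begin{equation}\label{eq:Zt}
  M(t)=\int_0^tQ_\tau^{-1}\,d\tau,\qquad m(t)=\tr M(t)>0,\qquad
  Z_t=M\bigl(\min(w,t)\bigr)\,x ,
\end{equation}
and let $Z=Z_{t_0}=M(w)x$. Applying Lemma~\ref{lem:energy} to
$f(\tau)=M(\min(\tau,t))a$, we see that $Z_t\in\dH$, and that
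\begin{equation}\label{eq:Zen}
  \|a\cdot Z_t\|^2=a\cdot M(t)a\qquad\text{for all }a\in\bbR^3 .
\end{equation}
Therefore $\|Z_t\|^2=m(t)$. On the open set $\{w>t\}$ the field $Z_t$ is linear,
with divergence $m(t)$. Substituting into~\eqref{eq:hodge} gives
\begin{equation}\label{eq:defect}
  m(t)=V(t)\,m(t)^2+\delta(t),\qquad
  \delta(t)=\int_{\{w\leq t\}}(\dv Z_t)^2\,dx+\int_{\bbR^3}|\curl Z_t|^2\,dx .
\end{equation}

\subsection{An inequality for the equilibrium measure}

\begin{proposition}\label{prop:ineq}
If $K$ is the closure of a nonempty, bounded, open set $\Omega$, then
\begin{equation}\label{eq:ineq}
  J\geq t_0+2\int_0^{t_0}\frac{\delta(t)}{m(t)}\,dt .
\end{equation}
If $J=t_0$, then $K$ is ellipsoidal.
\end{proposition}

\begin{proof}
We have $Z=M(t_0)x$ q.e.\ on $K$, so~\eqref{eq:pair} gives
$\langle\varphi,Z\rangle=\tr(QM(t_0))$. By~\eqref{eq:Zen}, the same number
equals $\|Q^{1/2}Z\|^2$. Hence
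\begin{equation}\label{eq:step1}
  0\leq\|Q^{-1/2}\varphi-Q^{1/2}Z\|^2=J-\tr(QM(t_0)).
\end{equation}
The function $t\mapsto\tr(Q_tM(t))$ is nonnegative and locally Lipschitz on
$(0,t_0]$. Since $s'=-2V$, it follows from~\eqref{eq:defect} that, for almost
every $t$,
\[
  \frac{d}{dt}\tr(Q_tM(t))=3-2V(t)m(t)=1+\frac{2\delta(t)}{m(t)} .
\]
We integrate from $t_1$ to $t_0$, discard the term at $t_1$, and let
$t_1\to0^+$. Together with~\eqref{eq:step1}, this proves~\eqref{eq:ineq}.

Now suppose that $J=t_0$, so that $\delta(t)=0$ for almost every $t$. This has
two consequences. First, $Vm=1$ almost everywhere, and so $s$ is $C^1$ on
$(0,t_0)$, with
\begin{equation}\label{eq:sprime}
  s'=-2/m .
\end{equation}
Second, $Z=Z_t$ on the open set $D\cap\{w<t\}$. Letting $t\to t_0$ through zeros
of $\delta$, we find that $\dv Z=0$ and $\curl Z=0$ in $D$.

The field $Z$ is $C^1$ in $D$. With $y=Q_{w(x)}^{-1}x$, its derivatives are
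$\pa_iZ_j=M_{ij}(w)+y_j\pa_iw$. As $M$ is symmetric, the two equations become
\[
  m(w)+y\cdot\nabla w=0,\qquad \nabla w\times y=0 .
\]
It follows that $y\neq0$, and $\nabla w=-m(w)\,y/|y|^2$, throughout $D$.
Using~\eqref{eq:sprime}, we obtain
\[
  \nabla\bigl(x\cdot Q_{w}^{-1}x\bigr)=2y-s'(w)|y|^2\,\nabla w=0 .
\]
Since $D$ is connected, there is a constant $c>0$ such that
\begin{equation}\label{eq:confocal}
  x\cdot\bigl(Q+s(w(x))I\bigr)^{-1}x=c\qquad\text{for all }x\in D .
\end{equation}

Let $E=\{x:\ x\cdot Q^{-1}x\leq c\}$ and $O=\bbR^3\setminus E$. We show that
$D=O$. Because $s(w)>0$ in $D$, equation~\eqref{eq:confocal} implies that
$D\subset O$. At quasi-every point of $\pa D$ we have $s(w)\to0$,
and~\eqref{eq:confocal} shows that such a point lies on $\pa E$. Thus
$P=O\cap\pa D$ is a relatively closed, polar subset of $O$. The set
$O\setminus P$ is connected, meets $D$, and misses $\pa D$, so it is contained
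in $D$. Hence the open set $\Omega\cap O$ is contained in $P$, and is therefore
empty. It follows that $K=\overline\Omega\subset E$, and so $O\subset D$.
\end{proof}

\subsection{The biharmonic potential}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Suppose that $R_H=C$. By Proposition~\ref{prop:crit}, each $U_e$ is constant in
$\Omega$. Since $w=t_0$ there, \eqref{eq:Ue} shows that $D^2\Psi$ equals a
constant matrix $H$ in $\Omega$, and $\tr H=t_0$ by~\eqref{eq:gradPsi}. As
$\Omega$ is connected, there is a single vector $b$ such that
\begin{equation}\label{eq:affine}
  \nabla\Psi=Hx+b
\end{equation}
in $\Omega$. By continuity this holds on all of $K$. It now follows
from~\eqref{eq:gradPsi} that
\[
  \varphi=(t_0I-2H)x-2b\qquad\text{q.e.\ on }K .
\]
We substitute this into~\eqref{eq:J}. The term containing $b$ vanishes because
$\int x\,d\mu=0$, and we are left with
\[
  J=\tr\bigl(Q^{-1}(t_0I-2H)Q\bigr)=3t_0-2t_0=t_0 .
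\]
By Proposition~\ref{prop:ineq}, $K$ is ellipsoidal.

The converse is classical, and we include a short proof. Suppose that
$\bbR^3\setminus D=E$ is the image of the unit ball under an invertible linear
map $A$, so that $\pa E\subset K\subset E$. Let $\nu$ be the image under $A$ of
normalized area measure on $S^2$. For $\omega\in S^2$, Archimedes' theorem shows
that $x\cdot\omega$ is uniformly distributed on $[-h,h]$ with respect to $\nu$,
where $h=h(\omega)=|A^T\omega|$. If $x\in E$, then $|x\cdot\omega|\leq h$. Using
$2\pi|z|=\int_{S^2}|z\cdot\omega|\,d\omega$, we get
\[
  \int|x-x'|\,d\nu(x')=\frac{1}{2\pi}\int_{S^2}
  \frac{(x\cdot\omega)^2+h(\omega)^2}{2h(\omega)}\,d\omega
  \qquad\text{for }x\in E .
\]
This is a quadratic polynomial in $x$. The continuous functions $k*\nu$ and
$\Gamma*\nu=\tr(k*\nu)$ are therefore constant on $E$. Thus $\nu=\mu$, each
$U_e$ is constant on $K$, and Proposition~\ref{prop:crit} gives $R_H=C$.
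\end{proof}

\begin{remark}\label{rem:rot}
In~\eqref{eq:RH} the particle is kept from rotating. If it is free to rotate,
and the force acts at a point $p$, then the mobility $\mathcal M_p$ is given by
\[
  e\cdot\mathcal M_pe=\sup\bigl\{2a\cdot e-\|u\|^2:\ \dv u=0,\
  u=a+\omega\times(x-p)\text{ q.e.\ on }K\bigr\},
\]
where $u\in\dH$ and $a,\omega\in\bbR^3$. In the theory of Brownian motion,
$\tr\cR^{-1}$ is often replaced by $\min_p\tr\mathcal M_p$. Both of our theorems
hold with this definition. Indeed $\cR^{-1}\leq\mathcal M_p$ for all $p$. For
$p=0$ the admissible fields satisfy $\langle u,U_e\rangle=a\cdot e$, so
$e\cdot\mathcal M_0e\leq\|U_e\|^2$, with equality only if $U_e$ is a rigid motion
on $K$. By~\eqref{eq:Ue}, $U_e$ is curl-free in the interior of $K$, so this
rigid motion is a translation. The criterion of Proposition~\ref{prop:crit} is
therefore unchanged.
\end{remark}

\section{The Case of Equality for Clusters}\label{sec:cluster}

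If $\Omega$ has several components, then the vector $b$ in~\eqref{eq:affine} may
differ from one to the next. In this section we show that this freedom produces
new cases of equality.

\subsection{Problem setup}

Fix $N\geq2$, distinct points $a_1,\dots,a_N\in\bbR^3$, and radii
$r_1,\dots,r_N>0$. Let $\Pi$ be the projection that removes the spherical
harmonics of degrees $0$ and $1$. Given a small $\epsilon>0$ and small functions
$\phi_i\in\Pi X^2$, set
\begin{equation}\label{eq:Ki}
  c_i=\frac{a_i}{\epsilon},\qquad \Phi_i(\theta)=(1+\phi_i(\theta))\theta,\qquad
  K_i=\{c_i+\rho r_i\Phi_i(\theta):\ 0\leq\rho\leq1,\ \theta\in S^2\}.
\end{equation}
These sets are disjoint and strictly convex. For densities $\sigma_i\in X^1$
close to $1$, let $\nu$ be the sum of the images of the measures
$r_i\sigma_i\,d\theta$ under the maps $c_i+r_i\Phi_i$. Its biharmonic potential
$\Psi_\nu=|x|*\nu/(8\pi)$ is $C^2$ on $\bbR^3$, with $D^2\Psi_\nu=k*\nu$. The
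kernel $k$ is homogeneous of degree $-1$, so the value of $D^2\Psi_\nu$ at the
point $c_i+r_i\Phi_i(\theta)$ is
\begin{equation}\label{eq:Ti}
  T_i(\theta)=T[\Phi_i,\sigma_i](\theta)+\epsilon\sum_{j\neq i}r_j\int_{S^2}
  k\bigl(a_i-a_j+\epsilon(r_i\Phi_i(\theta)-r_j\Phi_j(\theta'))\bigr)
  \sigma_j(\theta')\,d\theta' .
\end{equation}
This formula makes sense for $\epsilon\leq0$ as well. The kernels in the sum are
analytic, so by Section~\ref{ss:layer} the entries of $T_i$ are real analytic
$X^2$-valued functions of $(\phi,\sigma,\epsilon)$ near $(0,1,0)$.

We want $D^2\Psi_\nu=I/3$ on every $K_i$. The next lemma reduces this to two
scalar equations on each boundary.

\begin{lemma}\label{lem:reduce}
Suppose that $\epsilon>0$, that $\phi_i$ is sufficiently small, and that
\begin{equation}\label{eq:system}
  \tr T_i=1,\qquad \Pi[\theta\cdot T_i\theta]=0\qquad\text{on }S^2 .
\end{equation}
Then $D^2\Psi_\nu=I/3$ on $K_i$.
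\end{lemma}

\begin{proof}
After translating and scaling, we may assume that $c_i=0$ and $r_i=1$. The first
equation says that $\Gamma*\nu=1$ on $\pa K_i$, and hence on $K_i$. Therefore
$h=\Psi_\nu-|x|^2/6$ is harmonic in the interior of $K_i$. So is
\begin{equation}\label{eq:g}
  g=x\cdot(D^2h)x=(x\cdot\nabla)(x\cdot\nabla-1)h .
\end{equation}
The function $g$ is continuous on $K_i$, and $g(0)=0$, $\nabla g(0)=0$. By the
second equation, there are $\beta_0\in\bbR$ and $\beta\in\bbR^3$ such that
\[
  g(\Phi_i(\theta))=(1+\phi_i)^2\bigl(\theta\cdot T_i\theta-\tfrac13\bigr)
  =(1+\phi_i)^2(\beta_0+\beta\cdot\theta).
\]
The harmonic function $g-\beta_0-\beta\cdot x$ is thus bounded by a constant
times $(|\beta_0|+|\beta|)\sup|\phi_i|$, first on $\pa K_i$ and then on $K_i$.
Estimating its value and gradient at the origin gives
\[
  |\beta_0|+|\beta|\leq c_0\,(|\beta_0|+|\beta|)\sup|\phi_i| ,
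\]
with an absolute constant $c_0$. For small $\phi_i$ this forces $\beta_0=0$ and
$\beta=0$, and so $g=0$. By~\eqref{eq:g}, the Taylor series of $h$ at the origin
has no terms of degree $2$ or more. Hence $h$ is affine.
\end{proof}

\subsection{Existence of Solutions}

At $(\phi,\sigma,\epsilon)=(0,1,0)$ we have $T_i=I/3$, so~\eqref{eq:system}
holds. The derivative of $(\tr T_i)_i$ with respect to $\sigma$ at this point is
$\mathcal S_0$ in each component, which is an isomorphism from $X^1$ to $X^2$.
The implicit function theorem solves the first equations in~\eqref{eq:system}
for an analytic function $\sigma=\sigma(\phi,\epsilon)$. What remains is
\begin{equation}\label{eq:F}
  F_i(\phi,\epsilon):=\Pi\bigl[\theta\cdot T_i(\phi,\sigma(\phi,\epsilon),\epsilon)\,\theta\bigr]=0,
  \qquad i=1,\dots,N,
\end{equation}
where $F$ is analytic with values in $(\Pi X^2)^N$. When $\epsilon=0$ these
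equations decouple, and each one describes a single body with $c_i=0$ and
$r_i=1$.

\begin{lemma}\label{lem:lin}
The derivative $L=\pa F_i/\pa\phi_i$ at $(0,0)$ multiplies spherical harmonics
of degree $l\geq2$ by
\begin{equation}\label{eq:mult}
  L_l=-\frac{l(l-1)}{4l^2-1}.
\end{equation}
It is an isomorphism of $\Pi X^2$.
\end{lemma}

\begin{proof}
Consider a single body with $\phi=\tau\psi$, where $\psi\in\Pi X^2$. A dot
denotes the derivative at $\tau=0$, and a subscript $l$ denotes the component of
degree $l$. For fixed $|x|<1$ we can differentiate the potentials under the
integral sign. The source point is $\rho\theta'$ with $\rho=1+\tau\psi(\theta')$,
and $\Gamma*\nu=1$ inside the body for all small $\tau$.
Differentiating this identity and using~\eqref{eq:exp1}, we get
\[
  \dot\sigma_l=(l+1)\psi_l .
\]
To find $\dot\Psi_\nu$ we therefore apply $(l+1)+\pa_\rho$ to~\eqref{eq:exp2}
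and set $\rho=1$. The first term drops out, and
\[
  \dot\Psi_\nu(r\theta)=-\sum_{l\geq2}\frac{r^l\psi_l(\theta)}{4l^2-1}
  \qquad\text{for }r<1 .
\]
Let $g_\tau$ be the function~\eqref{eq:g} for this body. It is harmonic,
$g_0=0$, and
\begin{equation}\label{eq:gdot}
  \dot g(r\theta)=r^2\pa_r^2\dot\Psi_\nu=\sum_{l\geq2}L_l\,r^l\psi_l(\theta).
\end{equation}

To pass to the boundary, let $\gamma\in X^2$ be the derivative of
$\theta\cdot T_i\theta$ at $\tau=0$, so that $L\psi=\Pi\gamma$. The boundary
values of $g_\tau/\tau$ converge to $\gamma$, uniformly in $\theta$. Let
$P\gamma$ be the Poisson integral of $\gamma$. The function
$P\gamma\bigl(x/(1+|\tau|\sup|\psi|)\bigr)$ is harmonic inside the body, and its
boundary values also converge uniformly to $\gamma$. The maximum principle shows
that $\dot g=P\gamma$. Comparing with~\eqref{eq:gdot} gives
$\gamma_l=L_l\psi_l$, which proves~\eqref{eq:mult}.

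The operator $\mathcal S_0$ is compact on $\Pi X^2$, and its eigenvalues there
are $1/(2l+1)\leq1/5$. Hence $I-n\mathcal S_0$ is invertible for $n=1,2,3$.
Comparing multipliers, we see that
\[
  L=-\tfrac14(I-\mathcal S_0)(I-3\mathcal S_0)(I-2\mathcal S_0)^{-1},
\]
and so $L$ is invertible.
\end{proof}

\begin{theorem}\label{thm:cluster}
Let $N\geq2$, let $a_1,\dots,a_N$ be distinct points, and let
$r_1,\dots,r_N>0$. For all sufficiently small $\epsilon>0$ there are functions
$\phi_i=O(\epsilon)$ in $C^{2,\alpha}(S^2)$ such that the union $K$ of the
disjoint, strictly convex bodies~\eqref{eq:Ki} satisfies
\[
  \cR=6\pi C\,I .
\]
In particular $R_H=C$, although $K$ is not ellipsoidal.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lin} and the implicit function theorem, \eqref{eq:F} has an
analytic solution $\phi=\phi(\epsilon)$ with $\phi(0)=0$. By
Lemma~\ref{lem:reduce}, $D^2\Psi_\nu=I/3$ on $K$, and so $\Gamma*\nu=1$ on $K$.
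The densities $\sigma_i$ are close to $1$, so $\nu$ is positive. It follows that
$\mu=\nu/\nu(K)$ and $t_0=1/\nu(K)$. Thus $w=t_0$ and $D^2\Psi=t_0I/3$ on $K$,
and~\eqref{eq:Ue} gives $U_e=\frac23t_0e$ on $K$. By
Proposition~\ref{prop:crit} and~\eqref{eq:t0},
$\cR^{-1}=\frac23t_0I=(6\pi C)^{-1}I$.
\end{proof}

\subsection{Asymptotics as $\epsilon\to0^+$}

The leading correction to the shapes can be found explicitly. Let
$P_2(c)=(3c^2-1)/2$, and let $n_{ij}=(a_i-a_j)/|a_i-a_j|$.

\begin{proposition}\label{prop:asym}
The functions in Theorem~\ref{thm:cluster} satisfy
\[
  \phi_i(\theta)=-\frac52\sum_{j\neq i}\frac{r_j}{|c_i-c_j|}\,P_2(\theta\cdot n_{ij})
  +O(\epsilon^2)\qquad\text{in }C^{2,\alpha}(S^2).
\]
\end{proposition}

\begin{proof}
At $(0,1,0)$, the derivative of~\eqref{eq:Ti} with respect to $\epsilon$ is the
constant matrix $A_i=4\pi\sum_{j\neq i}r_j\,k(a_i-a_j)$. Hence
$\pa_\epsilon\sigma_i(0,0)=-\tr A_i$ is constant. Its contribution to $T_i$ is a
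multiple of $I$, which is removed by $\Pi$. Using~\eqref{eq:k}, we obtain
\[
  \pa_\epsilon F_i(0,0)=\Pi[\theta\cdot A_i\theta]
  =-\frac13\sum_{j\neq i}\frac{r_j}{|a_i-a_j|}\,P_2(\theta\cdot n_{ij}).
\]
The result follows from $L\phi_i'(0)=-\pa_\epsilon F_i(0,0)$ and $L_2=-2/15$.
\end{proof}

\section{Examples}\label{sec:ex}

Take $N=2$ and $r_1=r_2=1$, with centers a large distance $d$ apart. Each body
in Theorem~\ref{thm:cluster} is then, to first order, an oblate spheroid whose
axis is the line of centers. By Proposition~\ref{prop:asym}, the ratio of its
polar radius to its equatorial radius is $1-15/(4d)+O(d^{-2})$. Two balls move
more easily along the line of centers than across it, whereas an oblate spheroid
moves more easily edgewise. For the clusters that we have constructed, these
effects cancel exactly.

Next, join the components of any cluster from Theorem~\ref{thm:cluster} by line
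segments. Segments are polar, so $\cR$ and $C$ do not change. We obtain a
connected compact set with $R_H=C$ that is not ellipsoidal. In
Theorem~\ref{thm:conn} it is therefore the open set $\Omega$, and not merely its
closure, that has to be connected.

The same results hold for a rigid inclusion in an isotropic elastic solid.
There the divergence constraint is dropped, and the energy is
$\|u\|^2+\vartheta\int(\dv u)^2\,dx$ for some $\vartheta>0$. With
$\kappa=\vartheta/(1+\vartheta)$, the field~\eqref{eq:Ue} is replaced by
$we-\kappa\nabla\pa_e\Psi$. The proof of Proposition~\ref{prop:crit}, carried out
in the new inner product, gives
\[
  \tr\cR^{-1}\leq\frac{3-\kappa}{4\pi C},
\]
with equality exactly when $D^2\Psi$ is constant q.e.\ on $K$. This is the same
condition as before. The ellipsoidal bodies are again the only connected bodies
that attain the bound, and the clusters of Theorem~\ref{thm:cluster} attain it
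as well.

\section{Concluding remarks}\label{sec:concl}

We have determined all connected bodies for which the capacity gives the
hydrodynamic radius exactly, and we have shown that the answer changes once
several components are allowed. In both cases the problem reduces to the
condition that the biharmonic potential of the equilibrium measure have constant
Hessian on the particle.

Several questions remain. Our clusters have widely separated components, and we
do not classify all clusters that attain the bound. In particular, we do not
know whether their components must be convex, or how close together they can be.
We have not treated sets with empty interior, such as flat plates. Nor do our
methods give the best upper bound for $R_H/C$, which would measure the worst
possible error in the approximation of Hubbard and Douglas.

\appendix
\section{Proof of Lemma~\ref{lem:energy}}\label{app}

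The level sets of $w$ may be singular, so we avoid surface integrals. Let $\eta$
be a bounded Borel function on $[0,t_0]$ that vanishes near $0$. Set
$g(t)=\int_0^t\eta$ and $G(t)=\int_0^tg$. Then $g(w)$ and $G(w)$ belong to $\dH$
and have compact support, and
\[
  G(w)=\int_0^{t_0}\eta(t)\,(w-t)_+\,dt .
\]
Let $p$ be a polynomial. We pair $w=\Gamma*\mu$ with $g(w)p$,
using~\eqref{eq:pair} and the fact that $w=t_0$ holds $\mu$-almost everywhere:
\[
  g(t_0)\int p\,d\mu=\int\eta(w)|\nabla w|^2p\,dx+\int\nabla G(w)\cdot\nabla p\,dx .
\]
The last integral equals $-\int G(w)\Delta p\,dx$. Taking $p=x_ix_j$ and
using~\eqref{eq:Qt}, we find that
\begin{equation}\label{eq:moment}
  \int\eta(w)|\nabla w|^2\,x_ix_j\,dx=\int_0^{t_0}\eta(t)\,(Q_t)_{ij}\,dt .
\end{equation}

Assume first that $f$ vanishes near $0$. Then $\zeta=x\cdot f(w)$ has compact
support, and $\nabla\zeta=f(w)+(x\cdot f'(w))\nabla w$. Hence
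\begin{equation}\label{eq:three}
  \|\zeta\|^2=\int|f(w)|^2\,dx+2\int(f(w)\cdot\nabla w)(x\cdot f'(w))\,dx
  +\int(x\cdot f'(w))^2|\nabla w|^2\,dx .
\end{equation}
Let $B_{ij}(t)=\int_0^tf_if_j'\,d\tau$, so that $\tr B=|f|^2/2$. The middle term
in~\eqref{eq:three} is
\[
  2\sum_{i,j}\int x_j\,\pa_i\bigl[B_{ij}(w)\bigr]\,dx=-2\int\tr B(w)\,dx
  =-\int|f(w)|^2\,dx ,
\]
which cancels the first term. By~\eqref{eq:moment} with $\eta=f_i'f_j'$, the
last term is $\int_0^{t_0}f'\cdot Q_tf'\,dt$. This proves the lemma in this
case.

For general $f$, let $f^\tau(t)=f(\max(t,\tau))-f(\tau)$. Applying the case just
proved to differences, we see that $x\cdot f^\tau(w)$ is a Cauchy family in
$\dH$ as $\tau\to0^+$. It converges pointwise to $x\cdot f(w)$, and the formula
passes to the limit.\qed

\end{document}
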